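# Positivity and the symmetry enriched phases of monitored quantum circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

A monitored circuit with symmetry $G$ is described by $n$ replicas of its density matrix, whose dynamics has a symmetry much larger than $G$. Bao, Choi and Altman used this enlarged symmetry to list candidate phases, and left open which of them a circuit can produce. We address this question for phases with finitely many clustering vacua. For every finite $G$, every $n\ge2$ and every spatial dimension, we prove that one vacuum is itself the $n$th moment of an ensemble. That vacuum preserves hermiticity and simultaneous permutations of the replicas. Its residual symmetry is fixed by a chain of four subgroups of $G$ and an area-law or volume-law label, and every allowed pattern is produced by commuting local measurements. In one dimension, we prove that the topological indices of fully symmetric area-law phases form exactly the group $H^2(G,U(1))$ familiar from ground states. For qubit chains with $\mathbb Z_2$ symmetry, exactly five of the twelve proposed phases exist. In particular, the coexistence phases and the topological phase protected by replica permutations do not. Two finite-size inequalities give corresponding obstructions for Born-averaged observables.

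## I. Introduction

Unitary gates and measurements generate an ensemble of quantum trajectories, which can undergo phase transitions that are invisible in the averaged state [1]. These transitions appear in the evolution of $n$ copies of the density matrix, where they break a symmetry that permutes the copies [2]. A physical symmetry allows further phases, including spin glasses [3] and symmetry protected topological (SPT) states [4].

Bao, Choi and Altman [5] showed that the two kinds of symmetry combine into
$$
(W\times W)\rtimes\mathbb Z_2,\qquad W=G^n\rtimes S_n . \tag{1}
$$
The two factors of $W$ act on kets and bras, and $\mathbb Z_2$ is hermitian conjugation. For $G=\mathbb Z_2$ and $n=2$ they listed ten patterns of symmetry breaking and two SPT phases. Five of these appeared in their simulations. They asked whether the coexistence and SPT phases are obstructed, whether complete positivity restricts the list, and when hermiticity can be spontaneously broken.

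Later work has clarified the role of positivity for a single density matrix. Its broken symmetry phases are labeled by a weak symmetry group and a normal strong symmetry subgroup [6,7], and positivity removes many SPT classes of the doubled space [6,8]. The three resulting patterns for $\mathbb Z_2$ have been studied in monitored open systems [9]. Applied to the replicated density matrix, these results still allow the ket symmetry $W$ to be broken to any subgroup and to protect any SPT class. They do not use the fact that this matrix is an average of identical copies.

In this paper we show that this additional structure determines the allowed patterns of symmetry breaking completely.

### A. Overview: broken symmetry phases

The main difficulty is that positivity holds for the steady state as a whole, while residual symmetries belong to its individual vacua. Theorem 1 shows that at least one vacuum inherits the full structure of an ensemble. It is similar in spirit to the Vafa–Witten theorem [10] and to the absence of replica symmetry breaking at integer $n$ in mean-field spin glasses [11]. Theorem 2 then lists the possible residual symmetries, and an explicit circuit realizes each one.

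### B. Overview: topological phases

Theorem 3 shows that in a one-dimensional area-law phase, a domain wall of a replica transposition carries no charge. This removes the decoration proposed in Ref. [5]. The theorem also determines all SPT indices of fully symmetric area-law phases. One step, Lemma 2, adapts the Cauchy–Schwarz argument of Ma and Turzillo [6] to partial transposes. In the sector studied in Ref. [5], where ket and bra swaps act identically, their argument can also be used against the $\mathbb Z_2\times S_2$ phase. The general result needs the further constraints derived here.

### C. Organization of the paper

Section II sets up the framework. Sections III and IV treat broken symmetry and SPT phases. Section V applies the results to $\mathbb Z_2$ circuits, and Section VI discusses their scope. The appendices contain the two longer proofs.

## II. Framework

### A. States and operators in the duplicated Hilbert space

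We consider qudits on $\mathbb Z^d$, with an on-site unitary representation $u_g$ of a finite group $G$, and fix $n\ge2$. An *ensemble state* is a vector
$$
|\rho^{(n)}\rangle\!\rangle=\mathbb E\,[\rho^{\otimes n}],\qquad \rho\ge0,
$$
where $\mathbb E$ is any average with nonnegative weights. Gates, measurements, postselection, feedback and decoherence preserve this form, and so do their adjoints. Examples include the Born-weighted moments of normalized trajectories and the state $|\mathcal I\rangle\!\rangle=\mathbb 1^{\otimes n}$, which implements the trace.

Given two ensemble states, we study
$$
\mu(O)=\lim\frac{\langle\!\langle\sigma^{(n)}|O|\rho^{(n)}\rangle\!\rangle}{\langle\!\langle\sigma^{(n)}|\rho^{(n)}\rangle\!\rangle} \tag{2}
$$
for local $O$. The limit is taken along any sequence of sizes and times for which it exists. In the main example both states are $e^{-tH_{\rm eff}}|\mathcal I\rangle\!\rangle$, where $H_{\rm eff}$ is the effective Hamiltonian of Ref. [5]. Then $\mu$ describes the ground states selected by the trace boundary condition.

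Let $a\otimes\bar b$ denote the map $\rho\mapsto a\rho b^\dagger$. We say that $a$ acts on the forward branch and $b$ on the backward branch. For $O=\bigotimes_r(a_r\otimes\bar b_r)$, the numerator of (2) is
$$
\mathbb E\prod_{r=1}^n\kappa(a_r,b_r),\qquad \kappa(a,b)=\mathrm{tr}(\sigma a\rho b^\dagger).
$$
Let $\mathcal V_\Lambda$ be the space of operators on a finite region $\Lambda$, with the Hilbert–Schmidt inner product. Since $\kappa(a,a)\ge0$, the form $\kappa$ is a positive semidefinite matrix on $\mathcal V_\Lambda$. The restriction of $\mu$ to $\Lambda$ is therefore a matrix on $\mathcal V_\Lambda^{\otimes n}$ of the form
$$
m=\sum_i\kappa_i^{\otimes n},\qquad 0\ne\kappa_i\ge0 . \tag{3}
$$
Such matrices, together with zero, form a closed convex cone $\mathcal C$, because those of unit trace are the convex hull of a compact set. Hence (3) survives the limit, and the sum may be taken finite. We call a functional *physical* if it satisfies (3) for every $\Lambda$.

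### B. Enlarged symmetry and vacua

An element $w\in W$ acts on $\mathcal V_\Lambda^{\otimes n}$ by a unitary $U_w$, with $U_ga=u_gau_g^\dagger$ on each factor. A pair $(w,w')$ sends $m$ to $U_{w'}^\dagger mU_w$. Hermiticity acts by the antilinear automorphism $\theta(a\otimes\bar b)=b\otimes\bar a$, which sends $m$ to $m^\dagger$.

Our standing assumption is that $\mu$ has finitely many vacua:
$$
\mu=\sum_\alpha p_\alpha\mu_\alpha,\qquad p_\alpha>0 . \tag{4}
$$
The $\mu_\alpha$ are distinct normalized functionals that are translation invariant, possibly after enlarging the unit cell. They cluster, meaning that $\mu_\alpha(O\,O'(y))\to\mu_\alpha(O)\mu_\alpha(O')$ when the translate $O'(y)$ is sent to infinity. This is the usual description of a gapped phase with discrete symmetry breaking. Barring accidental degeneracy, the vacua are related by symmetry, so any one of them identifies the phase.

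Individual vacua need not be physical. For example, a vacuum in which kets and bras order in opposite directions is not hermitian.

**Theorem 1.** *If a physical functional has a decomposition (4), then at least one $\mu_\alpha$ is physical. In particular, this vacuum is invariant under hermiticity and under simultaneous permutations of forward and backward branches.*

The proof is in Appendix A. It uses the fact that an ensemble supplies arbitrarily many replicas, even though only $n$ enter $\mu$.

## III. Broken symmetry phases

### A. Classification

Consider a chain of subgroups
$$
D\subseteq N\subseteq H\subseteq A\subseteq G,\qquad D,N,H\trianglelefteq A,\qquad [H,N]\subseteq D. \tag{5}
$$
Let $K_0$ consist of all $(g_1,\dots,g_n;g'_1,\dots,g'_n)\in A^{2n}$ such that the $g_r$ lie in a single coset of $H$ and
$$
g_rg_r'^{-1}\in N,\qquad \prod_r g_rg_r'^{-1}\in D .
$$
The order of the product is immaterial because $N/D$ is abelian.

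**Theorem 2.** *The stabilizer $K\subseteq W\times W$ of a physical vacuum is, for some chain (5), of one of two types:*

- *Volume law: $K=K_0\rtimes S_n$, where $S_n$ permutes forward and backward branches simultaneously.*
- *Area law: $N=H$ and $K=K_0\rtimes(S_n\times S_n)$.*

*Physical vacua related by $W\times W$ have the same type and $G$-conjugate chains. Every allowed chain and type occurs.*

Following Ref. [5], the names refer to whether ket permutations are broken. The group $A$ is a symmetry of the ensemble, or an average symmetry in the sense of Ref. [12]. The group $H$ is a symmetry of each trajectory. The charge of $N$ is sharp in each trajectory, and the charge of $D$ is also the same in all trajectories.

*Proof.* Fix a decomposition (3) for each $\Lambda$. All conditions below are imposed for every $\Lambda$.

*Step 1: separating kets and bras.* Suppose that $m'=U_{w'}^\dagger mU_w$, with $m$ and $m'$ both physical. Then
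$$
m'^2=m'^\dagger m'=U_w^\dagger m^2U_w .
$$
Uniqueness of the positive square root gives $m'=U_w^\dagger mU_w$. Using $m'm'^\dagger$ instead gives the same equation with $w'$.

Taking $m'=m$, we find that $(w,w')\in K$ implies $(w',w')\in K$ and $(ww'^{-1},1)\in K$. Thus $K$ is determined by
$$
W_d=\{w:(w,w)\in K\}\supseteq S_n,\qquad W_\ell=\{w:(w,1)\in K\}\trianglelefteq W_d .
$$

*Step 2: the group $W_d$.* It suffices to consider $w=(g_1,\dots,g_n)$. Write $\kappa^g=U_g^\dagger\kappa U_g$. Tracing $m$ and $m'=U_w^\dagger mU_w$ against the swap $F_{rq}$ of two factors gives
$$
\mathrm{tr}\,F_{rq}(m-m')=\tfrac12\sum_i(\mathrm{tr}\,\kappa_i)^{n-2}\,\|\kappa_i^{g_r}-\kappa_i^{g_q}\|_2^2\ \ge0 .
$$
If $m'$ is also physical, exchanging the roles of $m$ and $m'$ shows that both sides vanish. Then $\kappa_i^{g_r}$ is independent of $r$, and $m'$ is obtained from $m$ by applying one element of $G$ to all branches. This proves the assertion about conjugate chains.

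Now define
$$
H=\{h:\kappa_i^h=\kappa_i\text{ for all }i\},\qquad A=\{g:(g,\dots,g)\in W_d\}.
$$
Taking $m'=m$ shows that $W_d\cap G^n$ consists of the tuples in $A^n$ that lie in a single coset of $H$. In particular $H=\{h:(h,1,\dots,1)\in W_d\}$, so $H$ is normal in $A$.

*Step 3: the group $W_\ell$.* Let $\mathcal R_i$ be the range of $\kappa_i$. The range of $m$ is the sum of the spaces $\mathcal R_i^{\otimes n}$. Hence $w\in W_\ell$ exactly when $U_w$ fixes every product $v_1\otimes\dots\otimes v_n$ of vectors from a common $\mathcal R_i$.

For $w=(g_1,\dots,g_n)$, this means that each $U_{g_r}$ acts on $\mathcal R_i$ as a scalar $\chi_i(g_r)$, with $\prod_r\chi_i(g_r)=1$. Let $N$ be the group acting as scalars on every $\mathcal R_i$, and let $D$ be the common kernel of the characters $\chi_i$. Then
$$
W_\ell\cap G^n=\Big\{(x_1,\dots,x_n)\in N^n:\prod_rx_r\in D\Big\}.
$$
This group is normal in $W_d$, so $A$ normalizes $N$ and $D$. A unitary that is scalar on $\mathcal R_i$ commutes with $\kappa_i$, so $N\subseteq H$. Since $H$ preserves $\mathcal R_i$, we have $\chi_i(hxh^{-1})=\chi_i(x)$, which gives $[H,N]\subseteq D$.

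Finally, suppose some $w\in W_\ell$ moves factor $q$ to a different factor $r$. Then $U_gv_q\propto v_r$ for a fixed $g$ and all $v_q,v_r\in\mathcal R_i$. So every $\kappa_i$ has rank one. It follows that $S_n\subseteq W_\ell$, and that $H$ acts on $\mathcal R_i$ by scalars, so $N=H$. This is the area-law type. Otherwise $W_\ell\subseteq G^n$, which is the volume-law type. Existence is proved next. ∎

### B. Realization by commuting measurements

Give each site $j$ a basis $|g_j\rangle$, with $G$ acting by left multiplication. For the volume-law type, add a neutral qubit that is never measured. Starting from the maximally mixed state, perform two kinds of measurement.

1. On each bond, postselect on $g_i^{-1}g_j\in A$ and measure its class in $A/H$.
2. On each site, measure the charge under right multiplication by $N$, and postselect on its being a character $\chi$ of $N/D$.

These projectors commute with $G$ and with one another. The output is therefore stationary under further measurements and under gates that commute with the projectors. If $A=G$ and $D=1$, no postselection is needed.

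Let $P(c,\chi)$ project onto the states supported on the coset $c\in G/H$ with charge $\chi$. A measurement record fixes the charges $\chi_j$, and fixes a pattern $a_j\in A/H$ up to a global factor. Its state is proportional to
$$
\sum_{\gamma\in G/H}\bigotimes_jP(\gamma a_jH,\chi_j).
$$
Summing the $n$th power over records gives
$$
|\rho^{(n)}\rangle\!\rangle\propto\sum_{\gamma_1,\dots,\gamma_n}\bigotimes_j v_\gamma,\qquad v_\gamma=\sum_{a\in A/H}\sum_\chi\bigotimes_{r=1}^nP(\gamma_raH,\chi).
$$
Any two $v_\gamma$ are equal or orthogonal. Thus (4) holds with product vacua, and the one with all $\gamma_r=1$ is physical.

The cosets in its support identify the first two groups of its chain as $A$ and $H$. An element $x\in N$ acts on the range of $P(aH,\chi)$ as the scalar $\bar\chi(a^{-1}xa)$. An element of $H\setminus N$ moves every coset of $N$, and so does not act as a scalar. This identifies the remaining groups as $N$ and $D$. Each $P$ has rank $|H|/|N|$, so ket permutations are unbroken exactly when $N=H$ and the neutral qubit is absent.

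## IV. Topological phases in one dimension

Let $\mu$ now denote a physical vacuum of a chain. We assume that it is a pure state with the split property, as holds for pure gapped ground states [13]. In its Hilbert space, each $k\in K$ acting on the sites $j\ge0$ is then implemented by a unitary $V$ belonging to that half-line. We call $V$ a *lift* of $k$. Lifts are unique up to phases and form a central extension $E$ of $K$. Its class in $H^2(K,U(1))$ is the SPT index [14].

Given a projective representation of $G$ of class $\omega$, let $K$ act on $n$ copies of it and $n$ copies of its conjugate, with permutations exchanging the factors. Denote the resulting class by $\omega^{(n)}$. It is the index obtained by replicating one ordinary SPT state.

**Theorem 3.**

*(a) In an area-law vacuum, let $\tau$ transpose two forward branches or two backward branches. Its lift commutes with the lift of every element of $K$ that commutes with $\tau$.*

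*(b) In a fully symmetric area-law vacuum, meaning $N=G$, the index is $\omega^{(n)}$ for a unique $\omega\in H^2(G,U(1))$. Every $\omega$ occurs for every $D\supseteq[G,G]$.*

*(c) In a vacuum of either type, for $x\in N$, the lifts of $(x,1,\dots;x,1,\dots)$ and $(x,x^{-1},1,\dots;1,\dots)$ commute.*

### A. String operators

Write $\langle\cdot\rangle$ for the vacuum expectation value. Suppose a bounded operator $Y$ commutes with all local operators far enough to the left. Its translates $Y(y)$ converge weakly to $\langle Y\rangle$ as $y\to+\infty$, because every limit point commutes with an irreducible algebra.

Let $k_y$ be the on-site unitary that applies $k$ to the sites $0,\dots,y-1$. It equals $V\,V^{-1}(y)$ up to a phase. Therefore, up to a phase,
$$
k_y\,O'(y)\longrightarrow\langle V^{-1}O'\rangle\,V\quad\text{weakly}. \tag{6}
$$
The functionals $\langle OV\rangle$ and $\langle V^{-1}O\rangle$ do not vanish identically on local $O$, since the vacuum is cyclic.

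If $l$ commutes with $k$, their lifts commute up to a phase, and $l$ multiplies the functional $\langle OV\rangle$ by that phase or its inverse. So **the lifts commute whenever $\langle OV\rangle\ne0$ for one $l$-invariant operator $O$.**

For $S\subseteq\{1,\dots,n\}$, call the forward branches in $S$ together with the backward branches outside $S$ a *half*. The map $\theta$ exchanges complementary halves. Transposing some factors in (3) preserves positivity, so
$$
\mu(F\,\theta F)\ge0\quad\text{for every local }F\text{ supported on a half}. \tag{7}
$$
The form $\mu(F\,\theta Q)$ therefore obeys the Cauchy–Schwarz inequality. The operators $\bigotimes_r(a_r\otimes\bar a_r)$ span all local operators, and they are of the form $F\,\theta F$ for every half.

### B. Constraints from positivity

Let $\mathcal P$ be the weakly closed convex cone generated by $F\,\theta F$, with $F$ on the forward branches. It is closed under multiplication, and its elements have nonnegative expectation values.

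**Lemma 1.** *For $w\in W_d$, the element $(w,w)$ has a unique lift $s(w)\in\mathcal P$. The map $s$ is a homomorphism.*

*Proof.* Choose $O'=F\,\theta F$ with $\langle V^{-1}O'\rangle\neq0$. The left side of (6) then lies in $\mathcal P$, so a nonzero multiple of $V$ does too. Its phase is unique, because $\langle F\,\theta F\,V\rangle$ must be nonnegative and is nonzero for some $F$. Uniqueness implies $s(w)s(w')=s(ww')$. ∎

**Lemma 2.** *Lifts of elements $k,l\in K$ supported on complementary halves commute.*

*Proof.* Let $V$ lift $k$, and take all of $F,Q,F',Q'$ on the half of $k$. Define $\Delta$ by $\theta\Delta=\theta Q-l(\theta Q)$. Since $l$ preserves $\mu$ and fixes $\Delta$, we have $\mu(\Delta\,\theta\Delta)=0$. By Cauchy–Schwarz and clustering,
$$
\big|\langle F\,\theta\Delta\;k_y\,(F'\theta Q')(y)\rangle\big|^2\le\text{const}\cdot\mu\big(\Delta\,\theta\Delta\,(Q'\theta Q')(y)\big)\to0 .
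$$
Choose $F',Q'$ so that the coefficient in (6) is nonzero. Then $\langle F\,\theta\Delta\,V\rangle=0$ for all $F$ and $Q$. The functional $\langle OV\rangle$ is thus invariant under $l$. ∎

**Lemma 3.** *In an area-law vacuum, let $w\in W_d$ fix replicas 1 and 2 and act on both by the same $g$. Then $s(w)$ commutes with the lift of the forward transposition $(12)$.*

*Proof.* Each $\kappa_i$ has rank one, so $\kappa_i(a,b)=\xi_i(a)\overline{\xi_i(b)}$. Consider $F=a\otimes b\otimes c$, where $a$ and $b$ act on forward branches 1 and 2 and $c$ acts on the other forward branches. Then
$$
\mu(F\,\theta F)=\sum_i|\xi_i(a)|^2|\xi_i(b)|^2\,|\xi_i^{\otimes(n-2)}(c)|^2 .
$$
By (6), we can choose end operators of this product form for which the string of $(w,w)$ has a nonzero limiting expectation value. The whole string has the same product form.

Now apply $2|\xi(a)|^2|\xi(b)|^2\le|\xi(a)|^4+|\xi(b)|^4$ to the whole string. Copying the end operators of replica 1 onto replica 2, or those of 2 onto 1, must give a nonzero limit. The resulting end operator is invariant under the forward transposition. ∎

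*Proof of Theorem 3(a).* By symmetry, let $\tau=((12),1)$. An element commuting with $\tau$ factors as $(w,w)(1,w'')$. Here $w$ is as in Lemma 3, possibly multiplied by $(12)$. Lemma 3 handles $(w,w)$. Lemma 2 handles $(1,w'')$, as well as the backward part of the possible extra transposition. ∎

Let $J$ be the antiunitary that implements $\theta$ and fixes the vacuum. It commutes with $\mathcal P$.

**Lemma 4.** *Let $V$ lift an element $k\in K_0$ supported on a half. Then $V\,JVJ=s(w)$, where $(w,w)$ is the product of $k$ and its mirror image.*

*Proof.* Choose $F,Q$ on that half with $c=\langle V^{-1}F\,\theta Q\rangle\ne0$. By Lemma 2, we may average $Q$ over powers of $k$ without changing $c$. So we take $Q$ to be $k$-invariant. Cauchy–Schwarz and (6) give $\gamma=\mu(Q\,\theta Q)>0$.

For widely separated points $y_1<\dots<y_M$, set
$$
P_j=V\,(V^{-1}F)(y_j)\prod_{i\ne j}Q(y_i).
$$
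Each $P_j$ is a local operator on the same half. Apply (7) to $O\sum_jP_j$, with $O$ on that half, and send $y_M,\dots,y_1$ to infinity in turn. Each translated factor tends weakly to its expectation value. With $z=\langle O\,\theta O\;VJVJ\rangle$, we obtain
$$
z\left[Mc'\gamma^{M-1}+M(M-1)|c|^2\gamma^{M-2}\right]\ge0,
$$
where $c'$ does not depend on $M$. Taking $M\to\infty$ gives $z\ge0$.

The lifts $VJVJ$ and $s(w)$ thus both give nonnegative functionals on the spanning set $\bigotimes_r(a_r\otimes\bar a_r)$. Hence they are equal. ∎

*Proof of Theorem 3(c).* Let $s_r$ be the lift from Lemma 1 of $x$ acting on replica $r$. Let $V$ lift $(x,x^{-1},1,\dots;1,\dots)$. Then $Vs_2$ lifts $x$ acting on forward branch 1 and backward branch 2, which lie in a common half. Lemma 4 gives
$$
V\,JVJ=s_1s_2^{-1},\qquad Vs_2\,JVJ\,s_2=s_1s_2 .
$$
Comparing these shows that $s_2$ commutes with $JVJ$, and hence with $V$. By Lemma 2, $s_1=VJVJ\,s_2$ also commutes with $V$. ∎

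Part (b) follows algebraically from these constraints and is proved in Appendix B.

## V. Qubit circuits with $\mathbb Z_2$ symmetry

### A. Two-replica phases

The circuits of Ref. [5] commute with $\prod_jZ_j$. For $n=2$, the state evolved from $|\mathcal I\rangle\!\rangle$ has $(ZZZZ)_j=(XXXX)_j=1$, with branches ordered as $1,\bar1,2,\bar2$. The first condition forces $A=\mathbb Z_2$, and the second forces $D=1$.

The effective symmetry is a dihedral group $D_4$. It is generated by $\Pi_L=\prod_j(ZIZI)_j$, $\Pi_1=\prod_j(ZZII)_j$ and the ket swap $\mathcal C_\ell$. Intersecting the groups of Theorem 2 with $D_4$ gives the first five rows of the table.

| Phase proposed in Ref. [5] | Residual group | Result |
|---|---|---|
| Symmetric area law | $D_4$ | exists, $N=H=\mathbb Z_2$ |
| Broken symmetry area law | $\langle\mathcal C_\ell\rangle$ | exists, $N=H=1$ |
| Symmetric volume law | $\langle\Pi_L,\Pi_1\rangle$ | exists, $N=H=\mathbb Z_2$ |
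| Featureless volume law | $\langle\Pi_1\rangle$ | exists, $N=1,\ H=\mathbb Z_2$ |
| Broken symmetry volume law | $1$ | exists, $N=H=1$ |
| Coexistence area law, trivial and SPT | $\langle\Pi_L,\mathcal C_\ell\rangle$ | both excluded |
| Composite area law | $\langle\mathcal C_\ell\Pi_1\rangle$ | excluded |
| Coexistence volume law I | $\langle\Pi_1\Pi_L\rangle$ | excluded |
| Coexistence volume law II | $\langle\Pi_L\rangle$ | excluded |
| Composite volume law | $\langle\mathcal C_\ell\Pi_L\rangle$ | same phase as row 2 |
| Symmetric SPT area law | $D_4$ | excluded by Theorem 3 |

Two entries need comment. Coexistence phase I has a residual group conjugate to that of the featureless phase. The two differ only in which vacua the trace boundary selects, and Theorem 1 shows that the featureless vacuum is always among those selected.

The composite volume-law entry satisfies $\mathcal C_\ell\Pi_L=\Pi_1\mathcal C_\ell\Pi_1$. Since $\Pi_1$ preserves $|\mathcal I\rangle\!\rangle$, this entry describes a second vacuum of the broken symmetry area-law phase.

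None of the five surviving phases has a nontrivial SPT index for its residual group. Row 1 is covered by Theorem 3(b), since $H^2(\mathbb Z_2,U(1))=0$. Row 3 is covered by Theorem 3(c), and the other residual groups are cyclic. The survivors are precisely the five phases seen in the simulations of Ref. [5].

### B. Born-averaged observables

The following inequalities hold at finite size for any normalized ensemble, including the Born ensemble. They do not use assumption (4). They are ensemble versions of Levin's constraints on order and disorder parameters [15].

*Coexistence.* Take a region $I$, a set of sites $B\subseteq I$, and a set $B'$ disjoint from $I$. Let $Y$ be the average of the two-copy operator $X_iX_j\otimes X_iX_j$ over $i\in B$ and $j\in B'$. Its mean in $\mathbb E[\rho\otimes\rho]$ is the averaged Edwards–Anderson correlation $\chi_{EA}$. The parity variance $\Pi(I)=\mathbb E\langle\prod_{j\in I}Z_j\rangle^2$ obeys
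$$
\chi_{EA}^2\,\Pi(I)\le\mathrm{Var}\,Y . \tag{8}
$$

To see this, let $P=\prod_{j\in I}Z_j\otimes\mathbb 1$. It anticommutes with $Y$, so $2\chi_{EA}P=-\{P,Y-\chi_{EA}\}$. In each state $\rho\otimes\rho$, Cauchy–Schwarz gives
$$
\chi_{EA}^2\langle P\rangle^2\le\langle(Y-\chi_{EA})^2\rangle .
$$
Averaging over trajectories gives (8). Thus the two orders cannot coexist when the replica overlap is self-averaging.

*Topological string order.* In the nontrivial projective representation of $D_4$, the central element $\Pi_L$ anticommutes with $\Pi_1$. The proposed symmetric SPT phase would therefore have parity strings with odd end operators.

Let $o_0,\dots,o_M$ be parity-odd operators of norm at most one, supported on successive disjoint intervals that contain points $y_0,\dots,y_M$. They may depend on the trajectory. For $j\ge1$, put $F_j=\big(\prod_{y_0\le i<y_j}Z_i\big)o_j$. Then
$$
\frac1M\sum_{j=1}^M\mathbb E\,|\langle o_0F_j\rangle|^2\le\frac2M . \tag{9}
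$$

Indeed, for $j\ne l$ the operator $F_j$ anticommutes with both $F_l$ and $F_l^\dagger$. So $C=\sum_jc_jF_j$ satisfies $C^\dagger C\le\{C^\dagger,C\}\le2\sum_j|c_j|^2$. Choosing $c_j=\overline{\langle o_0F_j\rangle}$ and using $|\langle o_0C\rangle|\le\|C\|$ proves (9) in each trajectory. Such string order therefore cannot persist at long distances.

## VI. Discussion

The enlarged symmetry does allow several distinct volume-law phases, but each pattern of symmetry breaking reduces to four nested subgroups of the physical symmetry. In fully symmetric one-dimensional area-law phases, replica permutations add no topological index. Hermiticity is always preserved by at least one vacuum, including in the presence of decoherence.

These results have definite limits. Theorems 1–3 concern integer $n$ and assume finitely many clustering vacua. We verified that assumption for the models of Sec. III B, and it does not cover critical phases. The theorems allow Born weights, but we have not constructed an analytic continuation to $n=1$. Our assumption-free statements about Born averages are (8) and (9).

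For general $G$, we have determined all SPT indices only in fully symmetric area-law phases. Fermionic circuits also lie outside the analysis, because their branches form a graded tensor product. The Haldane phase of the Gaussian circuit in Ref. [5] therefore does not conflict with Theorem 3.

## Appendix A: Existence of a physical vacuum

We use the quantum de Finetti theorem [16]. It states that a consistent family of permutation-invariant density matrices on $j=1,2,\dots$ copies of a finite-dimensional space has the form $\int\sigma^{\otimes j}dP(\sigma)$, with $P$ a probability measure on density matrices.

Fix $\Lambda$, let $\mathcal V=\mathcal V_\Lambda$, and let $m_\alpha$ represent $\mu_\alpha$ on $\Lambda$. It suffices to show that some $m_\alpha$ lies in $\mathcal C$. One index then works for infinitely many regions in an increasing exhaustion of the lattice, and (3) is inherited by subregions.

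Restrict $\mu$ to $k$ translates of $\Lambda$, which we call cells, and send them apart one at a time. Clustering and closedness of the cone give
$$
\Gamma_k=\sum_\alpha p_\alpha m_\alpha^{\otimes k}\in\mathcal C, \tag{A1}
$$
where the space of one replica is now $\mathcal V^{\otimes k}$.

**Step 1: normalization.** Put $z_\alpha=\mathrm{tr}\,m_\alpha$ and $\zeta=\max|z_\alpha|$. Since $\Gamma_j$ is positive and nonzero, $\zeta>0$ and
$$
f_j=\sum_\alpha p_\alpha(z_\alpha/\zeta)^j>0 .
$$
Some $z_\alpha$ equals $\zeta$. Otherwise the Cesàro mean of $f_j$ would vanish, and by positivity so would that of $f_je^{-ij\phi}$ for every $\phi$. But the latter mean is positive when $\zeta e^{i\phi}$ is one of the $z_\alpha$.

Tracing out cells preserves the cone. Trace $j$ cells out of $\zeta^{-k-j}\Gamma_{k+j}$ and take the Cesàro mean over $j$. Only the terms with $z_\alpha=\zeta$ survive. After discarding the others and rescaling, we may assume
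$$
\mathrm{tr}\,m_\alpha=1,\qquad\sum_\alpha p_\alpha=1,\qquad\Gamma_k=\mathbb E\,\kappa_k^{\otimes n},
$$
where $\kappa_k$ is a random density matrix on $\mathcal V^{\otimes k}$.

**Step 2: adding replicas.** Fix $M\ge n$. Regard $\mathbb E\,\kappa_k^{\otimes M}$ as a state on $k$ cells, and average it over permutations of the cells. Along a subsequence $k\to\infty$, all marginals on finitely many cells converge. By de Finetti's theorem, the limits equal $\int\sigma^{\otimes j}dP(\sigma)$, where $\sigma$ is a state on $\mathcal V^{\otimes M}$.

For an ordered $n$-tuple $I$ of distinct replicas, let $\sigma_I$ be the corresponding marginal. Then $\int\sigma_I^{\otimes j}dP=\Gamma_j$ for all $j$. Hence
$$
\int f(\sigma_I)\,dP=\sum_\alpha p_\alpha f(m_\alpha)
$$
for every polynomial $f$ in the matrix entries.

Suppose $f$ vanishes at all $m_\alpha$. Apply this identity to the polynomial $f(z)\overline{f(z^\dagger)}$, which equals $|f(z)|^2$ on hermitian matrices. We find $f(\sigma_I)=0$ almost surely. A finite set is the common zero set of finitely many polynomials. So for every $M$ there is a state on $M$ replicas all of whose $n$-replica marginals belong to $\{m_\alpha\}$.

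**Step 3: a homogeneous set of replicas.** Color each increasing $n$-tuple by its marginal. By Ramsey's theorem, a sufficiently large finitely colored set contains a subset of any prescribed size whose $n$-tuples all have one color. Since there are finitely many colors, some $m=m_\alpha$ has the following property: there are states on arbitrarily many replicas whose increasing $n$-marginals all equal $m$.

**Step 4: symmetry.** We adapt the idea of Ryll-Nardzewski's theorem that spreadable sequences are exchangeable [17]. Take such a state on $nb+n$ replicas, and divide the first $nb$ into $n$ consecutive blocks of size $b$. For a hermitian operator $o$ on $\mathcal V$, let $o^{(j)}$ be its average over block $j$.

Any two of the first $nb$ replicas can be completed to an increasing $n$-tuple in which they come first. So $\langle o_io_{i'}\rangle$ is the same for all distinct $i,i'$ among them. It follows that $\delta=o^{(j)}-o^{(j+1)}$ has $\langle\delta^2\rangle=O(1/b)$.

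For a second hermitian operator $o'$, with corresponding difference $\delta'$,
$$
o^{(j)}o'^{(j+1)}-o'^{(j)}o^{(j+1)}=\delta\,o'^{(j+1)}-\delta'\,o^{(j+1)}+[o^{(j+1)},o'^{(j+1)}].
$$
The commutator has norm $O(1/b)$. Multiply by one block average on each remaining block and take the expectation value. By Cauchy–Schwarz, the right side is $O(b^{-1/2})$. The left side is the change in a product expectation value of $m$ when factors $j$ and $j+1$ are exchanged, and it does not depend on $b$. Thus $m$ is permutation invariant.

Symmetrizing the states of Step 3 now gives permutation-invariant extensions of $m$ to arbitrarily many replicas. Compactness and de Finetti's theorem yield $m=\int\kappa^{\otimes n}dP(\kappa)\in\mathcal C$. ∎

## Appendix B: Fully symmetric area-law phases

We prove Theorem 3(b). Here $A=H=N=G$ and $D\supseteq[G,G]$. We write $[a,b]=aba^{-1}b^{-1}$ and ${}^xy=xyx^{-1}$. Permutations act on $E$ by conjugation with their lifts.

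**Step 1: canonical lifts.** Let $t_{rr}(x)$ be the lift from Lemma 1 of $x$ acting on replica $r$. Define $t_{rq}(x)$ by applying to it a backward permutation that takes $r$ to $q$. By Theorem 3(a), the choice of permutation does not matter.

Each $t_{rq}$ is a homomorphism, and $t_{rq}(x)$ lifts $x$ acting on forward branch $r$ and backward branch $q$. Backward permutations act on the second index. Simultaneous permutations act on both indices, so forward permutations act on the first.

For $r\ne r'$ and $q\ne q'$, Lemma 1 shows that $t_{rq}(x)$ commutes with $t_{r'q'}(y)$. Theorem 3(a) gives
$$
t_{rq}(x)\,t_{r'q'}(x)=t_{rq'}(x)\,t_{r'q}(x). \tag{B1}
$$
The product $t_{11}(x)t_{12}(x)^{-1}$ is supported on backward branches. By Lemma 2, the forward transposition leaves it unchanged, so it equals $t_{21}(x)t_{22}(x)^{-1}$. By (B1), the latter equals $t_{12}(x)^{-1}t_{11}(x)$. Hence
$$
[t_{12}(x),t_{11}(x)]=1. \tag{B2}
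$$

Lemma 2 also shows that lifts supported on two different single branches commute. Moreover, a lift on forward branch $r$ commutes with $t_{r'q}(x)$ whenever $r'\ne r$. To see this, use a backward permutation to set $q=r$, and apply Lemma 2 with $S=\{r\}$. The mirror statement holds for backward branches.

**Step 2: the class $\omega$.** Let $\tilde D$ be the group of lifts of $D$ on forward branch 1. The group $G$ acts on it by conjugation with $t_{1q}$, and this action does not depend on $q$. Define
$$
\{x,y\}=[t_{12}(x),t_{11}(y)]\in\tilde D .
$$
Conjugating by $t_{11}(z)t_{22}(z)=t_{12}(z)t_{21}(z)$ gives ${}^z\{x,y\}=\{{}^zx,{}^zy\}$. The standard commutator identities and (B2) then give
$$
\{xx',y\}=\{{}^xx',{}^xy\}\{x,y\},\qquad\{x,yy'\}=\{x,y\}\{{}^yx,{}^yy'\},\qquad\{x,x\}=1 .
$$
These are the defining relations of the nonabelian exterior square $G\wedge G$. We therefore have a homomorphism $G\wedge G\to\tilde D$.

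By Miller's theorem [18], the kernel of the commutator map $G\wedge G\to[G,G]$ is $H_2(G,\mathbb Z)$. Restricting our homomorphism to this kernel defines
$$
\omega\in\mathrm{Hom}(H_2(G,\mathbb Z),U(1))=H^2(G,U(1)).
$$
It depends only on the class of $E$, since commutators do not depend on the phases of lifts. For a replicated SPT state with projective representation $V$, we have $\{x,y\}=[V_x,V_y]$, so $\omega$ is the class of $V$. This proves uniqueness.

For existence, stack the state of Sec. III B with a chain of bond singlets of $V$ and $\bar V$. That chain can be prepared by postselected symmetric bond measurements. Stacking preserves $K$ and the hypotheses of the theorem, and it multiplies the indices. By stacking with the inverse class, it remains only to show that $E$ splits when $\omega=1$.

**Step 3: splitting over $D^{2n}$.** If $\omega=1$, the elements $\{x,y\}$ generate a $G$-invariant subgroup $L_0\subset\tilde D$ that projects isomorphically onto $[G,G]$.

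For $\tilde d\in\tilde D$ lifting $d$, write $t_{12}(d)$ as $\tilde d$ times a lift on backward branch 2. Step 1 gives $[\tilde d,t_{11}(y)]=\{d,y\}\in L_0$. So $G$ acts trivially on $\tilde D/L_0$. Conjugation by $\tilde d$ agrees with the action of $d$, so this quotient is abelian. It splits because $U(1)$ is divisible. We obtain a $G$-equivariant splitting $\lambda_1:D\to\tilde D$.

Transport $\lambda_1$ to splittings $\lambda_r$ on the other forward branches by permutations. This is unambiguous by Theorem 3(a). On backward branches, put
$$
\bar\lambda_q(d)=\lambda_r(d)^{-1}t_{rq}(d),
$$
which is independent of $r$ by Lemma 2. The images of these $2n$ homomorphisms commute with one another. They generate a subgroup $L\cong D^{2n}$ that meets $U(1)$ trivially.

The permutations and all $t_{rq}(x)$ normalize $L$. Together with $L$ and $U(1)$ they generate $E$, so $L$ is normal in $E$.

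**Step 4: splitting the quotient.** In $E/L$, each $t_{rq}$ factors through the abelian group $G/D$. All these lifts commute:

- For disjoint indices, this was shown in Step 1.
- For a common first index, it follows from $\{x,y\}\in L$.
- For a common second index, it then follows from (B1).

The relations (B1) express all the $t_{rq}$ in terms of the $2n-1$ with $r=1$ or $q=1$. They therefore generate a group of order at most $|G/D|^{2n-1}$. This group projects onto $K_0/D^{2n}$, which has exactly that order. It is thus a splitting over $K_0/D^{2n}$, and it is invariant under permutations.

Finally, a central extension of $S_n$ by $U(1)$ splits if the lifts of disjoint transpositions commute [19]. Theorem 3(a) gives this for each factor $S_n$, and Lemma 2 shows that the two factors commute. Hence $E/L$ splits. The preimage of a splitting subgroup splits $E$. ∎

## References

[1] B. Skinner, J. Ruhman and A. Nahum, Phys. Rev. X **9**, 031009 (2019); Y. Li, X. Chen and M. P. A. Fisher, Phys. Rev. B **98**, 205136 (2018).

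[2] Y. Bao, S. Choi and E. Altman, Phys. Rev. B **101**, 104301 (2020); C.-M. Jian, Y.-Z. You, R. Vasseur and A. W. W. Ludwig, Phys. Rev. B **101**, 104302 (2020).

[3] S. Sang and T. H. Hsieh, Phys. Rev. Research **3**, 023200 (2021).

[4] A. Lavasani, Y. Alavirad and M. Barkeshli, Nat. Phys. **17**, 342 (2021).

[5] Y. Bao, S. Choi and E. Altman, *Symmetry enriched phases of quantum circuits*, arXiv:2102.09164.

[6] R. Ma and A. Turzillo, arXiv:2403.13280.

[7] R. Luo, Y.-N. Wang and Z. Bi, arXiv:2507.06218; S. Schäfer-Nameki, A. Tiwari, A. Warman and C. Zhang, arXiv:2507.05350; R. Wen, A. Warman, F. Divi, D. V. Else and S. Schäfer-Nameki, arXiv:2612.02573.

[8] H. Xue, J. Y. Lee and Y. Bao, arXiv:2403.17069.

[9] J. Hauser, A. Lavasani, S. Vijay and M. P. A. Fisher, arXiv:2512.03031.

[10] C. Vafa and E. Witten, Nucl. Phys. B **234**, 173 (1984).

[11] J. L. van Hemmen and R. G. Palmer, J. Phys. A **12**, 563 (1979).

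[12] R. Ma and C. Wang, arXiv:2209.02723.

[13] T. Matsui, Rev. Math. Phys. **25**, 1350017 (2013).

[14] F. Pollmann, A. M. Turner, E. Berg and M. Oshikawa, Phys. Rev. B **81**, 064439 (2010); X. Chen, Z.-C. Gu and X.-G. Wen, Phys. Rev. B **83**, 035107 (2011); Y. Ogata, Trans. Amer. Math. Soc. Ser. B **8**, 39 (2021).

[15] M. Levin, Commun. Math. Phys. **378**, 1081 (2020).

[16] E. Størmer, J. Funct. Anal. **3**, 48 (1969); C. M. Caves, C. A. Fuchs and R. Schack, J. Math. Phys. **43**, 4537 (2002).

[17] C. Ryll-Nardzewski, Colloq. Math. **4**, 149 (1957).

[18] C. Miller, Proc. Amer. Math. Soc. **3**, 588 (1952); R. Brown and J.-L. Loday, Topology **26**, 311 (1987).

[19] I. Schur, J. Reine Angew. Math. **139**, 155 (1911).
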